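\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\proj}{proj}
\newcommand{\op}{\mathrm{op}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}

\newtheorem{Le}{Lemma}[section]
\newtheorem{Pro}[Le]{Proposition}
\newtheorem{Th}[Le]{Theorem}
\theoremstyle{definition}
\newtheorem{De}[Le]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Codistances and colourings of 3-spherical buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Devillers, M\"uhlherr and Van Maldeghem proved that every codistance on a thick 3-spherical building comes from a twinning, provided that the residues of rank 2 and 3 satisfy two connectivity conditions. We give a short proof of this theorem which uses only the basic theory of buildings.
\end{abstract}

\section{Introduction}

A twin building, in the sense of Ronan and Tits \cite{Ti92}, consists of two buildings $\B_+,\B_-$ with the same Weyl group $W$ and a $W$-valued function $\delta_*$ on the pairs of chambers taken from different halves. Each chamber $c$ of $\B_+$ gives a function $\delta_*(c,\cdot)$ on the chambers of $\B_-$. The behaviour of this function on panels can be described without mentioning $\B_+$, and a function which behaves in this way is called a \emph{codistance}.

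Not every building has a codistance: M\"uhlherr and Van Maldeghem \cite{MVM} showed that the Bruhat--Tits buildings over $p$-adic fields have none. In the opposite direction, Devillers, M\"uhlherr and Van Maldeghem \cite{DMV} showed that, for most 3-spherical buildings, a single codistance is enough to produce a whole twin building. The purpose of this note is to give a simpler proof of their theorem, which reads as follows. The terminology is explained in Sections~\ref{prel} and~\ref{cod}.

\smallskip
\noindent{\bf Main result:} \emph{Let $(W,S)$ be a $3$-spherical Coxeter system and let $\B_-=(\C_-,\delta_-)$ be a thick building of this type. Suppose that, for each residue $R$ of rank $2$ or $3$ and each chamber of $R$, the set of chambers opposite it in $R$ is
\begin{itemize}
\item[{\rm (lco)}] connected, if $R$ has rank $2$;
\item[{\rm (lsco)}] simply $2$-connected, if $R$ has rank $3$.
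\end{itemize}
Then for every codistance $f$ on $\B_-$ there are a thick building $\B_+=(\C_+,\delta_+)$ and a map $\delta_*$ such that
\begin{itemize}
\item[{\rm a)}] $(\B_-,\B_+,\delta_*)$ is a twin building;
\item[{\rm b)}] $f=\delta_*(c,\cdot)$ for some $c\in\C_+$.
\end{itemize}}

\subsection*{Some remarks on the proof}

To our knowledge the only earlier proof is that of \cite{DMV}, and we keep its outline. One shows that $f^{\op}:=f^{-1}(1)$ is simply 2-connected, uses this to construct the codistances adjacent to $f$, and takes for $\C_+$ the codistances which can be reached from $f$. The simplification lies in the two steps which make up most of that proof.

The first is the construction of adjacent codistances. In \cite[Sections 5 and 6]{DMV} it rests on a theory of compatible paths of parallel panels, which includes an inspection of the spherical types of rank 3, and on two further inductions about projectivities. (Compatible paths were later taken up in \cite{BM}.) We construct instead a \emph{colouring} of the chambers, which plays the role of the projection onto a panel of the missing half. It is extended from $f^{\op}$ to the building by one induction. In each step a condition on the residues of rank 3 yields the same condition in rank 2 on a larger set, and connectivity restores it in rank 3.

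The second is the proof that $\C_+$ is a building twinned with $\B_-$. In \cite{DMV} this is deduced from Tits' local characterization of buildings \cite{Ti81} and M\"uhlherr's rank 2 characterization of twinnings \cite{Mu98}. We need neither theorem. The distance between two codistances $g,h$ turns out to be the longest of the elements $g(x)h(x)^{-1}$, and the axioms can be checked directly.

The remaining ingredients are not new, but we include their proofs. Lemma~\ref{basic}, the transport of panels in Lemma~\ref{start}, the uniqueness statement of Lemma~\ref{unique} and the formula in Proposition~\ref{panel} are variants of material in \cite{DMV}. Section~\ref{simple} is the filtration method of Devillers and M\"uhlherr \cite{DM}, which generalizes a result of Tits \cite{Ti86}, written out in the case we need. The use of connected sets of opposite chambers to pass from local to global statements goes back to M\"uhlherr and Ronan \cite{MR}. For trees, a universal twin was constructed by Ronan and Tits \cite{RT}.

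\subsection*{Content}

Section~\ref{prel} lists the standard facts that we quote, and Section~\ref{cod} describes a codistance on a residue. The simple connectivity of $f^{\op}$ is proved in Section~\ref{simple}. Colourings are constructed in Section~\ref{col} and turned into adjacent codistances in Section~\ref{adj}. The proof of the main result is completed in Section~\ref{twin}, and Section~\ref{rem} records where its hypotheses are used.

\section{Preliminaries}\label{prel}

\subsection*{Chamber systems}

A \emph{chamber system} over $S$ is a set with equivalence relations $\sim_s$ ($s\in S$), called \emph{$s$-adjacency}, such that two distinct elements are $s$-adjacent for at most one $s$. A \emph{gallery} of \emph{type} $(s_1,\ldots,s_k)$ is a sequence $(x_0,\ldots,x_k)$ with $x_{i-1}\neq x_i$ and $x_{i-1}\sim_{s_i}x_i$ for all $i$. It is a \emph{$J$-gallery} if all $s_i$ lie in $J$. The chambers joined to $x$ by $J$-galleries form the \emph{$J$-residue} $R_J(x)$, of \emph{rank} $|J|$. We write $P_s(x)$ for the \emph{$s$-panel} $R_{\{s\}}(x)$.

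Let $X$ be a set of chambers. Two galleries in $X$ are \emph{$2$-homotopic in $X$} if one is obtained from the other by finitely many moves of the following kind: a subgallery which is a $J$-gallery, with $|J|\leq2$, is replaced by a $J$-gallery in $X$ with the same ends. The set $X$ is \emph{simply $2$-connected} if it is connected and every closed gallery in $X$ is 2-homotopic in $X$ to a gallery of length $0$. In that case any two galleries in $X$ with the same ends are 2-homotopic in $X$.

\subsection*{Coxeter systems}

Throughout, $(W,S)$ is a Coxeter system with length function $l$. As in \cite{DMV}, the set $S$ is finite. A subset $J\subseteq S$ is \emph{spherical} if $W_J:=\langle J\rangle$ is finite, and $(W,S)$ is \emph{$3$-spherical} if every $J$ with $|J|\leq3$ is spherical. The following facts can be found in \cite[Chapters 1 and 2]{AB}; Part a) restates the folding condition.

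\begin{Pro}\label{cox}
Let $w\in W$, $s,t\in S$ and $J\subseteq S$.
\begin{itemize}
\item[a)] Let $d$ be a shortest element of $\langle s\rangle w\langle t\rangle$. If $sw=wt$, this double coset consists of $d$ and $sd=dt$. Otherwise it consists of $d,sd,dt,sdt$, of lengths $l(d)$, $l(d)+1$, $l(d)+1$, $l(d)+2$.
\item[b)] The coset $wW_J$ has a unique shortest element $w_J$, and $l(w_Jv)=l(w_J)+l(v)$ for all $v\in W_J$. The reduced words for elements of $W_J$ have all their letters in $J$.
\item[c)] If $J$ is spherical, the longest element $r_J$ of $W_J$ satisfies $r_J^2=1$, $r_JJr_J=J$ and $l(vr_J)=l(r_J)-l(v)$ for all $v\in W_J$. The element $w^J:=w_Jr_J$ satisfies $l(w^Jv)=l(w^J)-l(v)$ for all $v\in W_J$.
\item[d)] Any two reduced words for $w$ are related by braid moves, each of which exchanges the two reduced words for some $r_K$ with $|K|=2$.
\end{itemize}
\end{Pro}

\subsection*{Buildings}

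A \emph{building} of type $(W,S)$ is a non-empty set $\C$ with a map $\delta:\C\times\C\to W$ such that, whenever $\delta(x,y)=w$ and $s\in S$:
\begin{itemize}
\item[(Bu 1)] $w=1$ precisely when $x=y$;
\item[(Bu 2)] $\delta(y,z)=s$ implies $\delta(x,z)\in\{w,ws\}$, and implies $\delta(x,z)=ws$ if $l(ws)>l(w)$;
\item[(Bu 3)] some $z$ satisfies $\delta(y,z)=s$ and $\delta(x,z)=ws$.
\end{itemize}
It is a chamber system, with $x\sim_sy$ if $\delta(x,y)\in\{1,s\}$, and it is \emph{thick} if all panels have at least three chambers. Chambers $x,y$ of a spherical $J$-residue are \emph{opposite} in it if $\delta(x,y)=r_J$. For the next proposition see \cite[Chapter 5]{AB} and \cite[Theorem 4.3]{Ro}.

\begin{Pro}\label{bui}
Let $(\C,\delta)$ be a building and let $x,y\in\C$.
\begin{itemize}
\item[a)] We have $\delta(y,x)=\delta(x,y)^{-1}$. The types of the minimal galleries from $x$ to $y$ are the reduced words for $\delta(x,y)$.
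\item[b)] If $R$ is a $J$-residue, then $\delta(x,R)$ is a coset $wW_J$, and exactly one chamber of $R$, denoted by $\proj_Rx$, is at distance $w_J$ from $x$.
\item[c)] $\C$ is simply $2$-connected.
\end{itemize}
\end{Pro}

\begin{Le}\label{two}
Let $T=P_u(z)$ and $P=P_t(x)$ be panels of a building and put $w:=\delta(z,x)$. The map $\proj_T:P\to T$ is bijective if $uw=wt$, and constant otherwise.
\end{Le}
\begin{proof}
The distances from $T$ to $P$ form the double coset $\langle u\rangle w\langle t\rangle$. Let $d$ be its shortest element. If $uw=wt$, the only distances are $d$ and $ud=dt$. Each chamber of either panel is then at numerical distance $l(d)$ from exactly one chamber of the other, namely its projection, and the claim follows. If $uw\neq wt$, choose $a\in T$ with $d\in\delta(a,P)$. For $y\in P$ we have $\delta(a,y)\in\{d,dt\}$. Both elements become longer when multiplied by $u$ on the left, so $\proj_Ty=a$.
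\end{proof}

\subsection*{Twin buildings}

Two buildings $(\C_+,\delta_+)$, $(\C_-,\delta_-)$ of type $(W,S)$ and a map $\delta_*:(\C_+\times\C_-)\cup(\C_-\times\C_+)\to W$ form a \emph{twin building} if, whenever $\epsilon\in\{+,-\}$, $x\in\C_\epsilon$, $y\in\C_{-\epsilon}$, $\delta_*(x,y)=w$ and $s\in S$:
\begin{itemize}
\item[(Tw 1)] $\delta_*(y,x)=w^{-1}$;
\item[(Tw 2)] $\delta_{-\epsilon}(y,z)=s$ and $l(ws)<l(w)$ imply $\delta_*(x,z)=ws$;
\item[(Tw 3)] some $z$ satisfies $\delta_{-\epsilon}(y,z)=s$ and $\delta_*(x,z)=ws$.
\end{itemize}

\section{Codistances}\label{cod}

Let $\B=(\C,\delta)$ be a building of type $(W,S)$.

\begin{De}
A map $f:\C\to W$ is a \emph{codistance} if, for each $t\in S$ and each $t$-panel $P$, there is $w\in W$ with $l(wt)>l(w)$ such that $f$ has the value $wt$ at exactly one chamber of $P$ and the value $w$ at all the others. We call that chamber the \emph{top} of $P$. For a residue $R$, we let $A_f(R)$ be the set of chambers of $R$ at which $l\circ f$ is smallest. We put $f^{\op}:=f^{-1}(1)$.
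\end{De}

Thus $x$ is the top of $P_t(x)$ if and only if $l(f(x)t)<l(f(x))$.

\begin{Le}\label{basic}
Let $f$ be a codistance and let $R$ be a $J$-residue.
\begin{itemize}
\item[a)] The set $f(R)$ is a coset $wW_J$, and $A_f(R)=R\cap f^{-1}(w_J)$. In particular $f$ is surjective and $A_f(\C)=f^{\op}$.
\item[b)] Each chamber of $R\setminus A_f(R)$ is the top of a panel contained in $R$.
\item[c)] Let $J$ be spherical and choose $z\in R$ with $f(z)=w^J$. Then $f(x)=w^J\delta(z,x)$ for all $x\in R$. In particular $A_f(R)$ is the set of chambers opposite $z$ in $R$.
\end{itemize}
\end{Le}
\begin{proof}
We have $f(P_t(x))=f(x)\langle t\rangle$ for all $x$ and $t$, which gives a). Part b) follows from Proposition~\ref{cox}~b). For c), take a minimal gallery $z=x_0,\ldots,x_k=x$, of type $(t_1,\ldots,t_k)$. The length of $w^Jt_1\cdots t_i$ decreases with $i$. By induction, $x_{i-1}$ is the top of its $t_i$-panel and $f(x_i)=w^Jt_1\cdots t_i$.
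\end{proof}

\section{Simple connectivity of $f^{\op}$}\label{simple}

From now on $\B$ satisfies the hypotheses of the main result. In this section and the next we fix a codistance $f$. By Lemma~\ref{basic}~c), Conditions (lco) and (lsco) give:
\begin{equation}\label{A}
\text{$A_f(R)$ is simply 2-connected if $R$ has rank at most 3.}
\end{equation}
(In rank at most 2 this says only that $A_f(R)$ is connected.)

List the elements of $W$ as $v_0=1,v_1,v_2,\ldots$ in order of non-decreasing length and put $C_n:=f^{-1}(\{v_0,\ldots,v_n\})$, so that $C_0=f^{\op}$. If the top of a panel lies in $C_n$, then its other chambers lie in $C_{n-1}$. So if a residue $R$ meets $C_n$, then $A_f(R)\subseteq C_n$, and by Lemma~\ref{basic}~b) every chamber of $R\cap C_n$ is joined to $A_f(R)$ inside $R\cap C_n$. In particular $R\cap C_n$ is connected if $R$ has rank at most 3.

\begin{Le}\label{push}
Let $R$ be a $K$-residue with $\emptyset\neq R\cap C_{n-1}\neq R\cap C_n$. There are $u\in K$ and a map $G\mapsto G'$, from galleries in $R\cap C_n$ to galleries in $R\cap C_{n-1}$, with the following properties.
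\begin{itemize}
\item[a)] The map respects concatenation and fixes the galleries in $R\cap C_{n-1}$. The ends of $G'$ depend only on the ends of $G$.
\item[b)] If $G$ is a $J$-gallery, then $G'$ is a $(J\cup\{u\})$-gallery.
\item[c)] If the ends of $G$ lie in $C_{n-1}$, then $G'$ is $2$-homotopic to $G$ in $R\cap C_n$.
\end{itemize}
\end{Le}
\begin{proof}
The element $v_n$ lies in $f(R)$ and is not its shortest element, so $l(v_nu)<l(v_n)$ for some $u\in K$. For each $x\in R\cap C_n$ choose $x'\in P_u(x)\cap C_{n-1}$, with $x'=x$ if $x\in C_{n-1}$. If $(x,y)$ is a gallery of type $(t)$ in $R\cap C_n$, then $x'$ and $y'$ lie in $R_{\{t,u\}}(x)\cap C_{n-1}$, which is connected. Choose a gallery from $x'$ to $y'$ in this set, taking $(x,y)$ itself if $x,y\in C_{n-1}$. Define $G'$ by concatenating the galleries chosen for the steps of $G$. Then a) and b) hold.

For c), insert the detour $(x,x',x)$ at each chamber $x\neq x'$ of $G$. The result is a concatenation of $\{t,u\}$-galleries $(x',x,y,y')$, with repetitions omitted. Replacing each of them by the chosen gallery from $x'$ to $y'$ gives $G'$.
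\end{proof}

\begin{Th}\label{sc}
The set $f^{\op}$ is simply $2$-connected.
\end{Th}
\begin{proof}
Let $R$ be a residue meeting $C_n$. By repeated use of Lemma~\ref{push}~c), each gallery in $R\cap C_n$ with ends in $A_f(R)$ is 2-homotopic in $R\cap C_n$ to a gallery in $A_f(R)$. Taking $R=\C$ and $n$ large, we see that $f^{\op}$ is connected. Taking $R$ of rank at most 3 and using (\ref{A}), we see that $R\cap C_n$ is simply 2-connected.

Now apply Lemma~\ref{push} to $R=\C$ and any $n\geq1$. Let $E,F$ be $J$-galleries in $C_n$ with the same ends, where $|J|\leq2$. Then $E'$ and $F'$ have the same ends and lie in $Q\cap C_{n-1}$ for a residue $Q$ of rank at most 3. Hence they are 2-homotopic in $C_{n-1}$. By Lemma~\ref{push}~a), galleries in $C_{n-1}$ which are 2-homotopic in $C_n$ are therefore 2-homotopic in $C_{n-1}$.

A closed gallery in $C_0$ is 2-homotopic in $\C$ to a gallery of length $0$. The homotopy takes place in some $C_n$, and by descending induction there is one in $C_0$.
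\end{proof}

\section{Colourings}\label{col}

Fix $s\in S$ and $x_0\in f^{\op}$, and put $\Omega:=P_s(x_0)$.

\begin{De}
A $t$-panel $P$ is a \emph{wall panel} if $sf(x)=f(x)t$ for one, and hence for every, $x\in P$. A \emph{colouring} of a residue $R$ is a map $R\to\Omega$ which is bijective on each wall panel in $R$ and constant on each other panel in $R$.
\end{De}

If $f=\delta_*(c,\cdot)$ in a twin building, the example to keep in mind is the projection onto $P_s(c)$. Our aim is to show that $\C$ always has a colouring. The following observation is immediate from the definition.
\begin{equation}\label{top}
\text{Two colourings of a panel which agree outside its top are equal.}
\end{equation}

\begin{Le}\label{local}
Let $R$ be a spherical $J$-residue containing a wall panel.
\begin{itemize}
\item[a)] There is $u\in J$ such that $P_u(x)$ is a wall panel for all $x\in A_f(R)$.
\item[b)] If $Q\subseteq R$ is a residue containing a wall panel, then each colouring of $Q$ extends uniquely to a colouring of $R$.
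\end{itemize}
\end{Le}
\begin{proof}
Write $f(R)=wW_J$. Since $R$ contains a wall panel, the cosets $swW_J$ and $wW_J$ meet, so they are equal. Hence $sw_J=w_Ju$ and $sw^J=w^Ju'$ with $u,u'\in W_J$. Comparing lengths by Proposition~\ref{cox}~b) and c) gives $u,u'\in J$. This proves a).

Choose $z\in R$ with $f(z)=w^J$ and let $T$ be the wall panel $P_{u'}(z)$. Let $x\in R$ and $t\in J$. By Lemma~\ref{basic}~c), $P_t(x)$ is a wall panel if and only if $u'\delta(z,x)=\delta(z,x)t$. By Lemma~\ref{two}, $\proj_T$ is thus bijective on the wall panels in $R$ and constant on the other panels in $R$. So $\varphi\circ\proj_T$ is a colouring of $R$ for each bijection $\varphi:T\to\Omega$.

Every colouring $\mu$ of $R$ has this form. Indeed, let $x\in R$. A minimal gallery from $x$ to $\proj_Tx$ lies in $R$, and all its chambers have the same projection onto $T$. Hence none of its steps lies in a wall panel, and $\mu(x)=\mu(\proj_Tx)$.

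It follows that, for every wall panel $P\subseteq R$, restriction is a bijection from the colourings of $R$ to those of $P$. The same holds for $Q$ in place of $R$, and choosing $P$ in $Q$ we obtain b).
\end{proof}

\begin{De}
A map $\lambda:C_n\to\Omega$ is \emph{$k$-admissible} if each residue $R$ of rank at most $k$ which meets $C_n$ has a colouring that agrees with $\lambda$ on $R\cap C_n$.
\end{De}

\begin{Le}\label{start}
There is a $2$-admissible map on $C_0=f^{\op}$.
\end{Le}
\begin{proof}
For $x\in f^{\op}$ the panel $P_s(x)$ is a wall panel. Given a gallery $(x,y)$ of type $(t)$ in $f^{\op}$, we transport a colouring of $P_s(x)$ to $P_s(y)$ by extending it to $R_{\{s,t\}}(x)$ and then restricting. Composing such steps, we can transport colourings along any gallery in $f^{\op}$.

Let $|J|\leq2$. By the uniqueness in Lemma~\ref{local}~b), transport along a $J$-gallery from $x$ to $y$ amounts to extending to the spherical residue $R_{J\cup\{s\}}(x)$ and restricting to $P_s(y)$. It therefore depends only on $x$ and $y$. By Theorem~\ref{sc}, transporting the identity map of $\Omega=P_s(x_0)$ gives a well-defined colouring $\lambda_x$ of $P_s(x)$ for each $x\in f^{\op}$. Put $\lambda(x):=\lambda_x(x)$.

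Let $R=R_J(x)$ with $x\in f^{\op}$ and $|J|\leq2$. The set $R\cap f^{\op}=A_f(R)$ is connected. So the extension of $\lambda_x$ to $R_{J\cup\{s\}}(x)$ restricts to $\lambda_y$ for each $y\in R\cap f^{\op}$, and hence agrees with $\lambda$ on $R\cap f^{\op}$.
\end{proof}

\begin{Le}\label{glue}
Every $2$-admissible map $\lambda:C_n\to\Omega$ is $3$-admissible.
\end{Le}
\begin{proof}
Let $R$ be a residue of rank 3 meeting $C_n$. We first find a colouring $\mu$ of $R$ which agrees with $\lambda$ on $A_f(R)$. If $R$ contains no wall panel, then $\lambda$ is constant on the connected set $A_f(R)$, and we take $\mu$ constant.

Otherwise let $u$ be as in Lemma~\ref{local}~a). For $x\in A_f(R)$, all chambers of $P_u(x)$ except possibly the top lie in $C_n$. By (\ref{top}) and Lemma~\ref{local}~b), exactly one colouring $\mu_x$ of $R$ agrees with $\lambda$ on $P_u(x)\cap C_n$. Let $x,y\in A_f(R)$ be distinct and $t$-adjacent. The residue $Q:=R_{\{t,u\}}(x)$ has a colouring which agrees with $\lambda$ on $Q\cap C_n$. Since $Q$ contains $P_u(x)$ and $P_u(y)$, the extension of this colouring to $R$ equals both $\mu_x$ and $\mu_y$. As $A_f(R)$ is connected, all $\mu_x$ are equal to one colouring $\mu$, which agrees with $\lambda$ on $A_f(R)$.

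Each remaining chamber $x$ of $R\cap C_n$ is the top of a panel contained in $R\cap C_n$, and both $\lambda$ and $\mu$ are colourings of this panel. Hence $\lambda(x)=\mu(x)$, by (\ref{top}) and induction on $l(f(x))$.
\end{proof}

\begin{Le}\label{step}
Every $3$-admissible map $\lambda:C_{n-1}\to\Omega$ extends to a $2$-admissible map on $C_n$.
\end{Le}
\begin{proof}
Choose $u\in S$ with $l(v_nu)<l(v_n)$. Each $x\in C_n\setminus C_{n-1}$ is the top of $P_u(x)$, and the other chambers of this panel lie in $C_{n-1}$. By admissibility we can define $\lambda(x)$ so that $\lambda$ is a colouring of $P_u(x)$.

Let $Q$ be a $J$-residue meeting $C_n$, with $|J|\leq2$, and let $R$ be the $(J\cup\{u\})$-residue containing $Q$. Then $R$ meets $C_{n-1}$, so some colouring $\mu$ of $R$ agrees with $\lambda$ on $R\cap C_{n-1}$. By (\ref{top}), applied to the $u$-panels above, $\mu$ agrees with $\lambda$ on $R\cap C_n$. Its restriction to $Q$ is the required colouring.
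\end{proof}

\begin{Th}\label{colouring}
There exists a colouring of $\C$.
\end{Th}
\begin{proof}
Start with the map of Lemma~\ref{start} and apply Lemmas~\ref{glue} and~\ref{step} alternately. This gives a map $\C\to\Omega$ whose restriction to each $C_n$ is 2-admissible. It is a colouring, because each panel lies in some $C_n$.
\end{proof}

\section{Adjacent codistances}\label{adj}

\begin{De}
Two codistances $f,g$ are \emph{$s$-adjacent}, written $f\sim_sg$, if $g(x)\in\{f(x),sf(x)\}$ for all $x\in\C$.
\end{De}

This is an equivalence relation. If $f\sim_sg$ and $f\neq g$, then $g(x)f(x)^{-1}=s$ for some $x$, so $f$ and $g$ determine $s$. Hence the codistances form a chamber system over $S$.

\begin{Le}\label{unique}
Let $|J|\leq2$ and let $f,g$ be codistances with $g(x)\in W_Jf(x)$ for all $x\in\C$. If $f(c)=g(c)=r_J$ for some chamber $c$, then $f=g$.
\end{Le}
\begin{proof}
We claim that $f=g$ on $R:=R_K(c)$ whenever $f(c)=g(c)=r_J$, $J\subseteq K$ and $|K|\leq3$. By Lemma~\ref{basic} there are $y,z\in R$ with $f=r_K\delta(y,\cdot)$ and $g=r_K\delta(z,\cdot)$ on $R$. Put $L:=r_KJr_K$. From $g(y)\in W_Jf(y)=W_Jr_K$ we get $\delta(z,y)\in W_L$, so $y$ and $z$ lie in the same $L$-residue $T$. Moreover $\delta(c,y)=\delta(c,z)=r_Jr_K$, and this is the shortest element of $W_Jr_K=r_Jr_KW_L$. Hence $y=\proj_Tc=z$, which proves the claim.

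Call $x\in f^{\op}$ \emph{good} if $f=g$ on $R_J(x)$. The claim with $K=J$ shows that there is a good chamber. If $x$ is good, then $R_J(x)$ contains a chamber at which $f$ and $g$ have the value $r_J$. The claim with $K=J\cup\{t\}$ then shows that the chambers of $f^{\op}$ which are $t$-adjacent to $x$ are good. Since $f^{\op}$ is connected, $f=g$ on $f^{\op}$.

Any other chamber $x$ is the top, for $f$, of some panel $P$. By induction on $l(f(x))$ we may assume that $f=g$ on $P\setminus\{x\}$. Then $g(P)=f(P)$, and $g$ can take the longer of its two values only at $x$. So $g(x)=f(x)$.
\end{proof}

\begin{Pro}\label{panel}
Let $\Pi$ be an $s$-adjacency class of codistances. Then $|\Pi|\geq3$, and for each $x\in\C$ exactly one $g\in\Pi$ satisfies $l(sg(x))<l(g(x))$.
\end{Pro}
\begin{proof}
Choose $f\in\Pi$ and let $\lambda:\C\to\Omega$ be a colouring for $f$ and $s$ (Theorem~\ref{colouring}). Let $f^+(x)$ be the longer and $f^-(x)$ the shorter of $f(x)$ and $sf(x)$. For $p\in\Omega$ put
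\[
g_p(x):=\begin{cases}f^+(x)&\text{if }\lambda(x)=p,\\ f^-(x)&\text{otherwise.}\end{cases}
\]
To see that $g_p$ is a codistance, let $P$ be a $t$-panel and let $d$ be the shortest element of $\langle s\rangle f(P)$. We use Proposition~\ref{cox}~a). If $P$ is a wall panel, then $f^-=d$ and $f^+=dt$ on $P$, and exactly one chamber of $P$ has colour $p$, as required. Otherwise $\lambda$ is constant on $P$, so $g_p$ coincides on $P$ with $f^-$ or with $f^+$. These maps have the values $dt$ and $sdt$, respectively, at the top of $P$, and the shorter values $d$ and $sd$ on the rest of $P$. Thus $g_p$ is a codistance, and $g_p\in\Pi$.

Conversely, let $g\in\Pi$ and choose $c$ with $g(c)=s$. Then $g_{\lambda(c)}(c)=f^+(c)=s$, so $g=g_{\lambda(c)}$ by Lemma~\ref{unique} with $J=\{s\}$. The $g_p$ are pairwise distinct because $\lambda$ is onto. Hence $|\Pi|=|\Omega|\geq3$, and $g_{\lambda(x)}$ is the only member of $\Pi$ with the value $f^+(x)$ at $x$.
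\end{proof}

\section{Construction of the twinning}\label{twin}

Let $f$ be a codistance on $\B_-=\B$ and let $\C_+$ be the connected component of $f$ in the chamber system of all codistances. For $g\in\C_+$, $x\in\C$ and $s\in S$, Proposition~\ref{panel} gives:
\begin{itemize}
\item[(P1)] if $l(sg(x))<l(g(x))$, then $h(x)=sg(x)$ for every $h\sim_sg$ with $h\neq g$;
\item[(P2)] there is $h\sim_sg$ with $h(x)=sg(x)$, and hence with $h\neq g$.
\end{itemize}

\begin{Le}\label{gal}
Let $g=g_0,\ldots,g_k=h$ be a gallery in $\C_+$ whose type $(s_1,\ldots,s_k)$ is a reduced word for $w$.
\begin{itemize}
\item[a)] If $g(x)=w$, then $h(x)=1$.
\item[b)] The element $w$ is the unique longest element of $\{g(x)h(x)^{-1}\mid x\in\C\}$.
\item[c)] Every reduced word for $w$ is the type of a gallery from $g$ to $h$.
\end{itemize}
\end{Le}
\begin{proof}
If $g(x)=w$, then $g_i(x)=s_{i+1}\cdots s_k$ by (P1) and induction on $i$. This proves a). As $g$ is surjective, $w$ belongs to the set in b). For every $x$ we have $g_{i-1}(x)g_i(x)^{-1}\in\{1,s_i\}$, so $g(x)h(x)^{-1}$ is the product of a subword of $(s_1,\ldots,s_k)$. This proves b).

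For c) it suffices, by Proposition~\ref{cox}~d), to treat the case $w=r_J$ with $|J|=2$. Let $(t_1,\ldots,t_k)$ be the other reduced word for $r_J$. Choose $c$ with $g(c)=r_J$, so that $h(c)=1$ by a). Starting from $h_k:=h$, use (P2) to choose $h_{i-1}\sim_{t_i}h_i$ with $h_{i-1}(c)=t_ih_i(c)$. Then $h_0,\ldots,h_k$ is a gallery of type $(t_1,\ldots,t_k)$ and $h_0(c)=r_J=g(c)$. Moreover $h_0(x)\in W_Jh(x)=W_Jg(x)$ for all $x$. Hence $h_0=g$ by Lemma~\ref{unique}.
\end{proof}

The passage from this lemma to the building axioms is the usual one.

\begin{Pro}\label{building}
For $g,h\in\C_+$, the set $\{g(x)h(x)^{-1}\mid x\in\C\}$ has a unique longest element $\delta_+(g,h)$. The pair $\B_+:=(\C_+,\delta_+)$ is a thick building of type $(W,S)$ whose adjacency relations are the $\sim_s$.
\end{Pro}
\begin{proof}
A shortest gallery from $g$ to $h$ has reduced type. Otherwise it has an initial part of reduced type, representing $w$ say, followed by a step of type $s$ with $l(ws)<l(w)$. By Lemma~\ref{gal}~c) we may assume that this initial part ends with a step of type $s$. The gallery then has two consecutive steps of type $s$ and can be shortened, a contradiction.

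By Lemma~\ref{gal}, $\delta_+$ is therefore defined, and $\delta_+(g,h)=w$ if and only if one, or equivalently each, reduced word for $w$ is the type of a gallery from $g$ to $h$. This gives (Bu~1) and the statement on adjacency. All panels have at least three elements by Proposition~\ref{panel}.

Let $\delta_+(g,h)=w$ and $s\in S$. If $l(ws)>l(w)$, appending a step shows that $\delta_+(g,h')=ws$ for all $h'\in P_s(h)\setminus\{h\}$. If $l(ws)<l(w)$, take a gallery of reduced type from $g$ to $h$ whose last step $(h'',h)$ has type $s$. Then $\delta_+(g,h'')=ws$, and changing the last step shows that $\delta_+(g,h')=w$ for all other $h'\in P_s(h)$. So (Bu~2) and (Bu~3) hold.
\end{proof}

\subsection*{End of the proof of the main result}

For $g\in\C_+$ and $x\in\C_-$ put
\[
\delta_*(g,x):=g(x),\qquad\delta_*(x,g):=g(x)^{-1}.
\]
Then (Tw~1) holds. For $\epsilon=+$, Axioms (Tw~2) and (Tw~3) hold because each $g$ is a codistance. For $\epsilon=-$ they are (P1) and (P2). Hence $(\B_-,\B_+,\delta_*)$ is a twin building, and the chamber $c:=f$ of $\B_+$ satisfies $\delta_*(c,\cdot)=f$.\hfill$\Box$

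\section{Remarks on the conditions in the main result}\label{rem}

\noindent{\bf 3-sphericity:} We used it to enlarge a residue of rank at most 2 by one generator and still have a spherical residue. The extra generator is the element $u$ in Theorem~\ref{sc} and Lemma~\ref{step}, the fixed element $s$ in Lemma~\ref{start}, and the type $t$ of a step in Lemma~\ref{unique}. The list of finite Coxeter groups of rank 3 plays no role.

\smallskip
\noindent{\bf Conditions (lco) and (lsco):} They enter only through (\ref{A}). Simple connectivity, as opposed to connectivity, is needed only for Theorem~\ref{sc} and its application in Lemma~\ref{start}. Criteria for the two conditions are collected in the last section of \cite{DMV}.

\smallskip
\noindent{\bf Thickness:} It was used only to show that $\B_+$ is thick. Without it, the same proof gives $|\Pi|\geq2$ in Proposition~\ref{panel}, and this suffices for Assertions a) and b) of the main result.

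\end{document}
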